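\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand\AAA{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\calE{\mathcal{E}}
\newcommand\calL{\mathcal{L}}
\newcommand\calO{\mathcal{O}}
\newcommand\calP{\mathcal{P}}
\newcommand\kbar{\bar{k}}
\newcommand\El{\mathrm{E}_n}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[\'Etale covers containing a subvariety]{\'Etale covers of affine
spaces containing a given subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that a projective variety of dimension $n$ in characteristic
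$p$ has a finite map to $\PP^n$, \'etale away from a hyperplane $H$, that
sends a given divisor into $H$ and finitely many given smooth points off $H$.
Over a perfect field, we replace the points by an affine subvariety $S$ of
dimension less than $(1-1/p)n$; for $p>n$ this allows any positive
codimension. The map exists exactly when the cotangent bundle is trivial on $S$
and some exact $n$-form has no zero on $S$, and that form can be taken as its
Jacobian. An Enriques surface shows that the criterion is false if
$\dim S$ is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p>0$, the three branch points in Bely\u\i's theorem can be
reduced to one, for an arbitrary curve; see \cite{katz}. Kedlaya \cite{ked1}
extended this to higher dimension. A projective variety of dimension $n$ has a
map to $\PP^n$, \'etale away from the hyperplane $H$ at infinity, that sends a
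given divisor into $H$ and keeps a given smooth point off $H$. In \cite{ked2}
he allowed any ground field and any finite set of smooth points. Achinger
\cite{ach} then showed that an affine scheme with an \'etale map to $\AAA^n$
also has a finite \'etale one.

We ask which subvarieties $S$ of positive dimension can be kept off $H$. This
requires \'etale coordinates along $S$. They are easy to find when $S$ is
finite, but otherwise the Jacobian of a generic choice of functions vanishes
somewhere on $S$, and there are two obstructions to removing its zeros. In a
large range of dimensions we show that there are no others. (Varieties are
reduced but may be reducible, and closed subsets carry the reduced structure.
A rational form is \emph{exact} if it is the differential of a rational form.)

\begin{theorem} \label{thm:main}
Let $X$ be a projective variety of pure dimension $n \geq 1$ over a perfect
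field $k$ of characteristic $p>0$. Let $D$ be the zero locus of a section of an
ample line bundle $\calL$, and assume $\dim D<n$. Let $S$ be a closed subset of
$X \setminus D$, contained in the smooth locus of $X$, with
\begin{equation} \label{eq:range}
p \dim S < (p-1)n.
\end{equation}
There exists a finite morphism $f: X \to \PP^n_k$ such that
\begin{enumerate}
\item $f$ is \'etale over $\AAA^n=\PP^n \setminus H$,
\item $f(D) \subseteq H$,
\item $f(S) \cap H = \emptyset$,
\end{enumerate}
if and only if the following conditions hold:
\begin{enumerate}
\item[(A)] $\Omega^1_X|_S$ is a free $\calO_S$-module;
\item[(B)] some exact rational $n$-form $\omega$ on $X$ is regular and nonzero
at every point of $S$.
\end{enumerate}
In that case, for any $\omega$ as in \textup{(B)} that is nonzero on each
component of $X$, one can choose $f$ so that
$f^*(dz_1 \wedge \cdots \wedge dz_n)=\omega$ and $f^*\calO(1)$ is a power of
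$\calL$. If $S$ is smooth, then \textup{(A)} implies \textup{(B)}.
\end{theorem}

For $p>n$, the inequality \eqref{eq:range} says only that $\dim S<n$.

\begin{cor} \label{cor:two}
If $p>n$, every smooth affine $k$-variety of pure dimension $n$ with trivial
cotangent bundle is a union of two open subsets that are finite \'etale over
$\AAA^n$.
\end{cor}

The bound previously recorded for smooth varieties is $n+1$ such subsets
\cite[\S 1]{ach}. In the corollary, one subset is not always enough.

If $S$ is finite, then (A) and (B) are automatic, and any nowhere dense closed
subset disjoint from $S$ lies in a suitable $D$. So for perfect $k$ we recover
the main theorems of \cite{ked1} and \cite{ked2}, now with a prescribed
Jacobian. Even this case shows that every nonzero exact $n$-form on a function
field of dimension $n$ over $k$ can be written $df_1 \wedge \cdots \wedge df_n$.
For a smooth curve $S$, with $n \geq 2$ and $(n,p) \neq (2,2)$, the criterion
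is that the canonical bundle of $X$ be trivial on $S$.

One would like to drop \eqref{eq:range} altogether. This is impossible:
Proposition~\ref{prop:enriques} gives a counterexample with $S=X\setminus D$
and $n=p=2$. We do not know whether \eqref{eq:range} is the best bound, and we
do not treat imperfect fields.

\section{Proof of the Theorem}

Most of the work takes place in a Zariski neighbourhood of $S$. Let $U$ be a
smooth connected affine $k$-variety of dimension $n$, and let $S \subseteq U$
be closed, with ideal $I_S$. Put
\[
R=R_S=(1+I_S)^{-1}\calO(U), \qquad I=I_SR, \qquad C=R^p.
\]
The maximal ideals of $R$ are the closed points of $S$, and its Jacobson
radical is $I$. The ring $R$ is finite over $C$, and $d$ and all derivations
are $C$-linear.

A \emph{coordinate system} is a tuple $x=(x_1,\dots,x_n)$ in $R$ such that
$dx=(dx_1,\dots,dx_n)$ is a basis of $\Omega^1_R$. We write
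$\vol(x)=dx_1\wedge\cdots\wedge dx_n$. The monomials in $x$ with exponents less
than $p$ form a $C$-basis of $R$, and $\rho\vol(x)$ lies in $d\Omega^{n-1}_R$
if and only if the coefficient of $(x_1\cdots x_n)^{p-1}$ in $\rho$ is zero.
Coordinate systems exist locally, so $\Omega^n_R/d\Omega^{n-1}_R$ is an
invertible $C$-module. Hence $d\Omega^{n-1}_R$ is a direct summand of
$\Omega^n_R$, and it contains every regular form that is exact as a rational
form.

Let $\El(R)$ be the group generated by elementary matrices. Its elements lift
along surjections of rings. A matrix of determinant $1$ that is congruent
modulo $I$ to an element of $\El(R)$ lies in $\El(R)$, by row reduction.

\begin{prop} \label{prop:local}
Assume \eqref{eq:range}. Let $\theta=(\theta_1,\dots,\theta_n)$ be a basis of
$\Omega^1_R$ such that $\omega=\theta_1\wedge\cdots\wedge\theta_n$ is exact.
Then there is a coordinate system $x$ with $dx \in \El(R)\theta$. In
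particular, $\vol(x)=\omega$.
\end{prop}

This is clear for $n=1$. For $n \geq 2$ we prove it in Steps 1 and 2, and we
deduce the theorem in Step 3.

\subsection*{Step 1: Correcting the Jacobian}

We first show that an approximate solution of $\vol(x)=\omega$ can be made
into a true one. The model is Moser's theorem on volume forms \cite{moser}.
Successive approximation would only solve the equation in a completion, so we
use a closed formula instead.

\begin{lemma} \label{lem:moser}
Let $C$ be any $\FF_p$-algebra, and let $\tau$ be a nonzerodivisor in its
Jacobson radical. Let $A=C[x_1,\dots,x_n]/(x_i^p-a_i)_i$ with $a_i \in C$, and
take differentials over $C$. If $\omega$ is an exact $n$-form with
$\omega\equiv\vol(x) \pmod\tau$, then there exist $y_i\equiv x_i \pmod \tau$
in $A$ with $\vol(y)=\omega$.
\end{lemma}
\begin{proof}
We induct on $n$. Write $\omega=(1+\tau e)\vol(x)$, so that $e\vol(x)$ is
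exact. If $n=1$, take $y=x+\tau\xi$ with $d\xi=e\,dx$.

Let $n\geq 2$. Then $x_1^{p-1}\vol(x)$ is exact, so
$e-x_1^{p-1}=\sum_i\partial\xi_i/\partial x_i$ for some $\xi_i$. Replace $x_i$
by $x_i+\tau\xi_i$; by Nakayama's lemma, $A$ has a presentation of the same
kind in the new variables. Now
\[
\omega=\rho\vol(x), \qquad \rho\equiv 1+\tau x_1^{p-1} \pmod{\tau^2}.
\]
Expand $\rho$ in powers of $x_1$ over $B=C[x_2,\dots,x_n]$. The coefficient of
$x_1^{p-1}$ is $\tau w$, with $w\equiv1 \pmod\tau$. As $\omega$ is exact, so is
the form $w\,dx_2\wedge\cdots\wedge dx_n$ on $B$. By induction it equals
$dy_2\wedge\cdots\wedge dy_n$, with $y_i \in B$ congruent to $x_i$ modulo
$\tau$. Putting $h=\rho/w$ and $\partial=\partial/\partial x_1$, we have
\[
\omega=h\,dx_1\wedge dy_2\wedge\cdots\wedge dy_n, \qquad
\partial^{p-1}h=-\tau, \qquad h\equiv 1\pmod\tau.
\]

Let $A'=A[\lambda]/(\lambda^{p-1}-\tau h^{-p})$, and extend $d$ by
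$d\lambda=0$. The element $\lambda$ is a nonzerodivisor in the Jacobson radical
of $A'$, and $A'/\lambda=A/\tau$. Jacobson's formula gives the identity of
operators
\[
(\partial-\lambda h)^p
=\partial^p-\lambda^ph^p-\lambda\,\partial^{p-1}(h)=0.
\]
Hence $u=-(\partial-\lambda h)^{p-1}(x_1^{p-1})$ satisfies
$\partial u=\lambda hu$. Also $u=1+\lambda v$ for some $v$, and
$\partial v=hu$. Thus $v\equiv x_1+b \pmod\lambda$ with $b\in B$. Multiplying
$u$ by $1-\lambda b$, we arrange that $v\equiv x_1\pmod\lambda$.

For $a\in\FF_p^*$, let $\sigma_a$ be the $A$-automorphism
$\lambda\mapsto a\lambda$ of $A'$. The sum $\Tr=\sum_a\sigma_a$ commutes with
$d$, maps $A'$ to $A$ and $\lambda A'$ to $\tau A$, and acts on $A$ as $-1$.
The form $\eta=-\Tr(dv/u)$ on $A$ is closed, and its coefficient of $dx_1$ is
$h$. Therefore
\[
\omega=\eta\wedge dy_2\wedge\cdots\wedge dy_n.
\]
Choose positive integers $m_a$ with $am_a\equiv-1\pmod p$, and set
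\[
u'=\prod_a\sigma_a(u)^{m_a}=1+\lambda v'.
\]
Then $du'/u'=\lambda\eta$, so $dv'=u'\eta$. Also $v'\equiv x_1\pmod\lambda$.
The elements $z=-\Tr v'$ and $\phi=-\Tr u'$ of $A$ thus satisfy
\[
dz=\phi\eta, \qquad z\equiv x_1, \qquad \phi\equiv1 \pmod \tau.
\]
Since $\eta$ is closed, $d\phi\wedge\eta=0$, and so
$dz\wedge d(y_2/\phi)=\eta\wedge dy_2$. The tuple
$(z,y_2/\phi,y_3,\dots,y_n)$ is the one we want.
\end{proof}

We return to the ring $R$ and assume \eqref{eq:range}.

\begin{lemma} \label{lem:correct}
Let $t\in C$ be nonzero and such that $S^\circ=S\setminus\{t=0\}$ is smooth.
There is an integer $q_0 \geq 1$ with the following property. If $\omega$ is
an exact $n$-form and $x$ is a coordinate system with $\vol(x)\equiv\omega$
both modulo $I$ and modulo $t^{q_0}$, then there is a coordinate system $y$
with $\vol(y)=\omega$ and $dy\equiv dx\pmod I$.
\end{lemma}
\begin{proof}
For $j\geq1$, put $m=\max(j,2)$. Let $P_j$ be the $C$-module of exact $n$-forms
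that lie in $I^j\Omega^n$ after inverting $t$. Let $Q_j$ be the $C$-module of
those $\beta\in\Omega_R^{n-1}$ that satisfy, after inverting $t$,
\[
\beta\in I^m\Omega^{n-1}, \qquad
dg\wedge\beta\in I^{j+1}\Omega^n \quad (g\in I).
\]

We claim that $t^{N_j}P_j\subseteq dQ_j$ for some $N_j$. These are finite
$C$-modules, and the inclusion $P_j \subseteq dQ_j$ is clear away from $S$. So
it suffices to check that inclusion after extending scalars to $\kbar$ and
completing at a point of $S^\circ$. There we have parameters
$s_1,\dots,s_c,z_1,\dots,z_{n-c}$ with $I=(s_1,\dots,s_c)$. An element of $P_j$
is a sum of terms $s^az^b\vol(s,z)$, with scalar coefficients, in which
$|a|\geq j$ and some exponent is not $-1$ modulo $p$. If this is true of some
$a_i$, integrate in $s_i$ to get a primitive in $I^{j+1}\Omega^{n-1}$.
Otherwise integrate in some $z_i$. This primitive is divisible by
$s^a\,ds_1\wedge\cdots\wedge ds_c$, and
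$|a|\geq c(p-1)>n-c\geq1$ by \eqref{eq:range}. In both cases the primitive
satisfies the conditions defining $Q_j$, which proves the claim.

Suppose that $\omega-\vol(x)\in t^qP_j$ with $q>N_j$. Write this difference as
$d\beta$ with $\beta\in t^{q-N_j}Q_j$. Let $\xi$ be the derivation whose
contraction with $\vol(x)$ is $\beta$, and put $x_i'=x_i+\xi(x_i)$. If $\Phi$
is the endomorphism $dx_i\mapsto d\xi(x_i)$ of $\Omega^1_R$, then
\[
\vol(x')=\det(1+\Phi)\vol(x), \qquad
\operatorname{tr}(\Phi)\vol(x)=d\beta, \qquad
\Phi \equiv 0 \pmod{t^{q-N_j}}.
\]
Near a point of $S^\circ$ we have $\xi(R)\subseteq I^m$ and
$\xi(I)\subseteq I^{j+1}$. The chain rule gives
$\Phi(dg)\equiv d\xi(g)\pmod{I^m}$ for all $g$. So in the basis $(ds,dz)$ the
entries of $\Phi$ lie in $I^j$, apart from those in the block taking the $dz_i$
to the $ds_l$, which lie in $I^{m-1}\subseteq I$. Every monomial of degree at
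least $2$ in $\det(1+\Phi)$ has a factor outside this block, and so lies in
$I^{j+1}$. It follows that
\[
\omega-\vol(x')\in t^{q-N_j}P_{j+1}.
\]
Moreover $\Phi$ vanishes at all points of $S$, so $dx'\equiv dx\pmod I$.

Let $\tau_1,\dots,\tau_l \in C$ be the $p$-th powers of nonzero generators of
$I$, and choose $J$ with $I^J\subseteq\sum\tau_iR$. Since exact forms are a
direct summand, $t^{N'}P_J\subseteq\sum\tau_i\,d\Omega_R^{n-1}$ for some $N'$.
Take $q_0=N_1+\cdots+N_{J-1}+N'+1$. After $J-1$ corrections as above we have
\[
\omega=\vol(x)+\tau_1\omega_1+\cdots+\tau_l\omega_l
\]
with each $\omega_i$ exact. Now apply Lemma~\ref{lem:moser} $l$ times, absorbing
one term $\tau_i\omega_i$ each time.
\end{proof}

\subsection*{Step 2: Removal of singularities}

We will replace the $\theta_r$ by exact forms one at a time, following the
method of Gromov and Eliashberg \cite{ge} for smooth maps. If $V$ is the
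derivation dual to $\theta_r$ in the basis $\theta$, this means solving $Vx_r=1$ along $S$. In
characteristic $p$, the equation can fail to be solvable when $S$ contains an
integral curve of $V$ to order $p$. We therefore keep track of such curves.

Let $\delta=\dim S$. Choose $t\in\calO(U)^p$ so that $T=S\cap\{t=0\}$ has
dimension less than $\delta$ and $S^\circ=S\setminus T$ is smooth. This is
possible because $k$ is perfect. If $k$ is finite and $\delta>0$, we also put
into $T$ the finitely many points of $S$ whose residue fields have at most
$p^{2np}$ elements.

An \emph{arc} is a morphism $\gamma:\Spec\kbar[\eps]/(\eps^p)\to S^\circ$ with
nonzero tangent vector $\dot\gamma$. Arcs are parametrized by an open subset
$\Gamma$ of a jet scheme of $S^\circ$, and $\dim\Gamma\leq p\delta$. (If
$\delta=0$, then $\Gamma$ is empty.) Elements of $C$ are constant on each arc.
For $\alpha \in \Omega^1_R$, put
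\[
\langle\gamma,\alpha\rangle=(\gamma^*\alpha/d\eps) \bmod \eps^{p-1}
\ \in\ \kbar^{\,p-1}.
\]
Let $\Gamma(\alpha_1,\dots,\alpha_r)$ be the set of arcs with all
$\langle\gamma,\alpha_i\rangle=0$. The reparametrizations
$\eps\mapsto a_1\eps+\cdots+a_{p-1}\eps^{p-1}$, with $a_1 \neq 0$, act freely
on this set, so it is empty if its dimension is less than $p-1$. By
\eqref{eq:range},
\begin{equation} \label{eq:empty}
\dim\Gamma(\alpha_1,\dots,\alpha_{n-1})\leq p\delta-(n-1)(p-1)
\ \Longrightarrow\ \Gamma(\alpha_1,\dots,\alpha_{n-1})=\emptyset.
\end{equation}

The next lemma is a general position argument in the style of Eisenbud and
Evans \cite{ee}.

\begin{lemma} \label{lem:general}
Let $\Gamma'$ be an open subset of some $\Gamma(\beta_1,\dots,\beta_r)$, and let
$\alpha\in\Omega^1_R$. Let $M\subseteq\Omega^1_R$ be a $C$-submodule such that
$\langle\gamma,M\rangle$ spans $\kbar^{\,p-1}$ for every $\gamma\in\Gamma'$.
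Then there exists $\mu\in M$ with
\[
\dim\bigl(\Gamma'\cap\Gamma(\alpha+\mu)\bigr)\leq\dim\Gamma'-(p-1).
\]
\end{lemma}
\begin{proof}
Let $\mu_1,\dots,\mu_l$ generate $M$, and let $W_i(\gamma)$ be the span of the
$\langle\gamma,\mu_j\rangle$ with $j>i$. Given $c_1,\dots,c_i\in C$, put
$\alpha_i=\alpha+c_1\mu_1+\cdots+c_i\mu_i$ and
\[
Z_{i,e}=\{\gamma\in\Gamma':\operatorname{codim}W_i(\gamma)=e,\
\langle\gamma,\alpha_i\rangle\in W_i(\gamma)\}.
\]
We choose the $c_i$ in turn so that $\dim Z_{i,e}\leq\dim\Gamma'-e$ for all
$e$. This holds for $i=0$, and the case $(i,e)=(l,p-1)$ is the lemma.

A point of $Z_{i+1,e}$ lies either in $Z_{i,e}$ or in the locally closed set
$Y_e\subseteq Z_{i,e-1}$ where $W_{i+1}\neq W_i$. On $Y_e$, membership in
$Z_{i+1,e}$ is expressed by one equation $c_{i+1}=\psi$, for a regular function
$\psi$. So it is enough that $c_{i+1}-\psi$ vanish identically on no irreducible
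component of any $Y_e$. If $k$ is infinite, almost any $c_{i+1}\in k$ will do.

Suppose $k$ is finite. Each component excludes at most one coset of a prime
ideal of $C$. This ideal has infinite index unless the component lies over a
single closed point of $S^\circ$. Arcs in $U$ centred at a geometric point form
an open subset of $\AAA^{n(p-1)}$. In it, the fibre of $Y_e$ is an open subset
of a set cut out by polynomials of degree at most $p^2$: these are the
equations of $\Gamma(\beta_1,\dots,\beta_r)$, of degree less than $p$, and
minors of size less than $p$ with entries of degree less than $p$. By
B\'ezout's inequality \cite{heintz}, the fibre has at most $p^{2n(p-1)}$
components. Thus fewer than $p^{2np}$ residues are excluded at any one closed
point, and by the choice of $t$ some residue remains. Prescribing such residues
at the finitely many points concerned confines $c_{i+1}$ to a coset of an ideal
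of finite index. That coset is not covered by finitely many cosets of subgroups
of infinite index \cite{neumann}, so a suitable $c_{i+1}$ exists.
\end{proof}

For a derivation $V$, let $K(V)$ be the ideal generated by the $V^jg$ with
$g\in I$ and $0\leq j<p$.

\begin{lemma} \label{lem:solve}
Let $\theta$ be a basis of $\Omega^1_R$, and let $V$ be the derivation with
$\theta_r(V)=1$ and $\theta_i(V)=0$ for $i\neq r$. Assume that
$\Gamma(\theta_i: i\neq r)=\emptyset$. Then:
\begin{enumerate}
\item[(a)] $K(V)\subseteq V(R)+I$;
\item[(b)] $K(V)$ has no zero on $S^\circ$;
\item[(c)] if $\gamma$ is an arc not tangent to $V$, the vectors
$\langle\gamma,dh\rangle$, for $h\in R$ with $Vh\in I$, span $\kbar^{\,p-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is integration by parts. For any $a$, and $g\in I$,
\begin{equation} \label{eq:parts}
a\,V^jg\equiv V\Bigl(\sum_{i=0}^{j-1}(-1)^i\,V^ia\cdot V^{j-1-i}g\Bigr)
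\pmod I.
\end{equation}

For (b), suppose that $K(V)$ vanishes at $o\in S^\circ(\kbar)$. Then
$h\mapsto\sum_{j<p}(V^jh)(o)\,\eps^j/j!$ is a ring homomorphism that kills $I$,
so it defines an arc $\gamma$. This arc satisfies
$\langle\gamma,\alpha\rangle=\gamma^*(\alpha(V)) \bmod \eps^{p-1}$ for all $\alpha$.
It therefore lies in $\Gamma(\theta_i:i\neq r)$, a contradiction.

For (c), the functions $h$ with $Vh\in I$ form a subring. It thus suffices to
find one with $dh(\dot\gamma)\neq0$, since its pullback generates
$\kbar[\eps]/(\eps^p)$. The subring is the kernel of a $C$-linear map, so we may
extend scalars to $\kbar$ and localize at the centre of $\gamma$. Let
$\mathfrak{m}$ be the maximal ideal. After multiplying $V$ by a unit, we have
$Vz=1$ for some $z\in\mathfrak{m}$. Choose $h_0$ with $Vh_0\in\mathfrak{m}$ and
$dh_0(\dot\gamma)\neq0$, and put
\[
h_1=\sum_{i=0}^{p-1}\frac{(-z)^i}{i!}V^ih_0.
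\]
Then $h_1\equiv h_0\pmod{\mathfrak{m}^2}$ and $Vh_1\in(z^{p-1})$. By (b),
$V^jg$ is a unit for some $g\in I$ and some $j<p$; take $j$ minimal. Write
$Vh_1=a\,V^jg$ with $a\in(z^{p-1})$, and let $h_2$ be the sum in
\eqref{eq:parts}. Both factors in each term of $h_2$ lie in $\mathfrak{m}$, so
$h_2\in\mathfrak{m}^2$. Now $h=h_1-h_2$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We induct on $\delta$, starting from $S=\emptyset$, where $R=0$. Thus there is
a coordinate system $x^0$ of $R_T$ with $dx^0\in\El(R_T)\theta$. Let
$\partial_1,\dots,\partial_n$ be the dual derivations. Note that
$R/t^q=R_T/t^q$ for all $q$.

We form the ideals $K(V)$ in $R_T$ too, still using the ideal of $S$. Since
$dt=0$, the image of $K(V)$ modulo $t^q$ depends only on $V$ modulo $t^q$.
Since $t$ lies in the Jacobson radical of $R_T$, we deduce that in $R_T$,
\begin{equation} \label{eq:stable}
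t^N\in K(V) \text{ and } V'\equiv V \ (\mathrm{mod}\ t^{N+1})
\ \Longrightarrow\ t^N\in K(V').
\end{equation}

We first modify $x^0$ so that, for some $N$, every $K(\partial_r)$ contains
$t^N$. (There is nothing to do if $T$ is empty.) Suppose this is arranged for
the indices less than $r$. Let $U'$ be an affine neighbourhood of $T$ on which
$x^0$ is a system of \'etale coordinates, and work with $(U',S\cap U')$ in
place of $(U,S)$. For each $j\neq r$ in turn, replace $x^0_j$ by
\[
x^0_j+t^{N+1}\sum_{i=1}^{p-1}c_{ij}(x^0_r)^i,
\]
where the $c_{ij}$ are $p$-th powers. This changes $dx^0$ by an elementary
matrix, and by \eqref{eq:stable} it preserves what was arranged before. The
differentials of the added terms satisfy the spanning hypothesis of
Lemma~\ref{lem:general} on the arcs with $dx^0_r(\dot\gamma)\neq0$. Every arc in
$\Gamma(dx^0_j:j\neq r)$ is of this kind. By that lemma and \eqref{eq:empty},
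we can therefore make $\Gamma(dx^0_j:j\neq r)$ empty. By
Lemma~\ref{lem:solve}(b) and the Nullstellensatz, $K(\partial_r)$ then contains
a power of $t$. Increase $N$ and go on to the next index.

Now take $q=q_0+nN+1$, with $q_0$ as in Lemma~\ref{lem:correct}. For
$r=0,\dots,n$ we construct a basis
$(dx_1,\dots,dx_r,\theta'_{r+1},\dots,\theta'_n)$ of $\Omega^1_R$ such that:
\begin{enumerate}
\item[(i)] it is congruent modulo $I$ to an element of $\El(R)\theta$;
\item[(ii)] it is congruent modulo $t^{q-rN}$ to $dx^0$;
\item[(iii)] $\dim\Gamma(dx_1,\dots,dx_r)\leq p\delta-r(p-1)$.
\end{enumerate}
For $r=0$, reduce the matrix taking $\theta$ to $dx^0$ modulo $t^q$ and lift it
to $\El(R)$.

Suppose stage $r-1$ is done, and put $q'=q-(r-1)N$. For each $j>r$ in turn, use
Lemma~\ref{lem:general} to add to $\theta'_j$ an element of $t^{q'}R\theta'_r$.
This module spans on the arcs with $\theta'_r(\dot\gamma)\neq0$. As before,
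(iii) and \eqref{eq:empty} let us achieve
\[
\Gamma(dx_1,\dots,dx_{r-1},\theta'_{r+1},\dots,\theta'_n)=\emptyset.
\]
Let $V$ be the derivation dual to $\theta'_r$ in the new basis. Then
$V\equiv\partial_r\pmod{t^{q'}}$ and $q'>N$. So $t^N$ lies in $K(V)$ locally at
the points of $T$, by \eqref{eq:stable}, and at the points of $S^\circ$, by
Lemma~\ref{lem:solve}(b). Hence $t^N\in K(V)$ in $R$.

Choose $g\in R$ with $g\equiv x^0_r\pmod{t^{q'}}$, and write $1-Vg=t^{q'}e$. By
Lemma~\ref{lem:solve}(a), there exists $g'\in R$ with
$Vg'\equiv t^Ne\pmod I$. For any $h\in R$ with $Vh\in I$, the function
\[
x_r=g+t^{q'-N}g'+t^{q'}h
\]
satisfies $Vx_r\equiv1\pmod I$. Replacing $\theta'_r$ by $dx_r$ thus gives a
basis satisfying (i) and (ii). No arc tangent to $V$ lies in $\Gamma(dx_r)$. On
the other arcs, Lemmas~\ref{lem:solve}(c) and~\ref{lem:general} let us choose
$h$ so that (iii) holds.

At stage $n$ we have a coordinate system $x$ with $\vol(x)\equiv\omega$ modulo
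$I$ and modulo $t^{q_0}$. Lemma~\ref{lem:correct} gives $y$ with
$\vol(y)=\omega$ and $dy\equiv dx\pmod I$. The matrix taking $\theta$ to $dy$
has determinant $1$, so by (i) it lies in $\El(R)$.
\end{proof}

\subsection*{Step 3: Adding $p$-th powers}

We now prove Theorem~\ref{thm:main}. If $f$ exists, the forms $f^*dz_i$ and
their product give (A) and (B).

Conversely, assume (A) and (B). We may assume that $\omega$ is nonzero on every
component of $X$. After adding finitely many points to $S$, we may also assume
that $S$ meets every component. Choose a smooth principal open subset $U$ of the
affine variety $X\setminus D$ that contains $S$ and on which $\omega$ is regular
and nowhere zero. By Nakayama's lemma, a basis of $\Omega^1_X|_S$ lifts to a
basis near $S$, and we can rescale one member so that the product is $\omega$.
Apply Proposition~\ref{prop:local} to each connected component of $U$. After
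shrinking $U$ around $S$, we obtain $x_1,\dots,x_n\in\calO(U)$ with
$\vol(x)=\omega$.

The rest is the construction of \cite{ked2}; compare \cite{ach}. Write
$U=\{s_0\neq0\}$, where $s_0$ is a section of a power of $\calL$. The
complement $Z$ of $U$ contains $D$ and has dimension less than $n$. By graded
prime avoidance, after replacing $s_0$ by a power, there are sections
$s_1,\dots,s_n$ of the same bundle with no common zero on $Z$. For large $e$,
each $s_0^{p^e}x_i$ extends to a section $r_i$ on $X$ that vanishes on $Z$. Set
\[
f=\bigl(s_0^{p^e}:r_1+s_1^{p^e}:\cdots:r_n+s_n^{p^e}\bigr).
\]
These sections have no common zero, and $f^*\calO(1)$ is ample, so $f$ is a
finite morphism. We have $f^{-1}(\AAA^n)=U$ and
$f^*z_i=x_i+(s_i/s_0)^{p^e}$. Thus $f^*dz_i=dx_i$, and $f$ has all the stated
properties.

Finally, suppose $S$ is smooth. Near any point of $S$ there are coordinates $x$
with $x_1\in I$, and
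$d(x_1h\,dx_2\wedge\cdots\wedge dx_n)\equiv h\vol(x)\pmod I$. So the $C$-linear
map $d:\Omega^{n-1}_R\to\Omega^n_R/I\Omega^n_R$ is surjective, and (A) implies
(B). \qed

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $U$ be the variety, which we may assume is connected, and apply the theorem
to a projective closure of $U$. Call an open subset finite \'etale over $\AAA^n$ a
\emph{chart}. For $n=1$, take any chart and then a second one containing its
finite complement.

Let $n\geq2$, and let $\omega_0$ generate $\Omega^n_U$. The exact $n$-forms make
up a projective $\calO(U)^p$-module of rank $p^n-1>n$. By Serre's splitting
theorem \cite{serre}, it has a free summand of rank one, generated by
$\omega_1=h\omega_0$ say. The multiplication pairing
$\calO(U)\times\Omega^n_U\to\Omega^n_U/d\Omega^{n-1}_U$ is perfect over
$\calO(U)^p$, as the local monomial bases show. Hence
$\omega_2=(1-ah)\omega_0$ is exact for some $a$. The form $\omega_2$ has no zero
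on $\{h=0\}$, so the theorem gives a dense chart $U_1$ containing $\{h=0\}$. The
form $\omega_1$ has no zero on $U\setminus U_1$, so a second chart contains
$U\setminus U_1$.
\end{proof}

\section{Remarks}

Condition (B) is needed when $S$ is singular, even for curves. Let $p\geq3$ and
$k=\overline{\FF}_p$. Let $E$ be an ordinary elliptic curve over $\FF_q$ with a
nonzero rational point $P$, and put $U=(E_k\setminus\{0\})^2$. Let $S\subset U$
be the union of the graphs of $2p-1$ distinct powers of the Frobenius
endomorphism. Condition (A) is clear. Each graph is isomorphic to
$E_k\setminus\{0\}$ and passes through $(P,P)$, so all units on $S$ are
constant. In local parameters $x,y$ at $P$ on the two factors, the equation of
$S$ lies in $(x,y)^{2p-1}\subseteq(x^p,y^p)$. Any $2$-form without zeros on $S$
is therefore congruent modulo $(x^p,y^p)$ to a nonzero invariant form. As $E$
is ordinary, its expansion has a nonzero coefficient of $(xy)^{p-1}$, so it is
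not exact.

For the same reason, $(E_k\setminus\{0\})^n$ has no exact nowhere vanishing
$n$-form, since its units are constant. So the number two in
Corollary~\ref{cor:two} is optimal.

We next show that (A) and (B) do not suffice when $\dim S$ is unrestricted.
Let $Y$ be a smooth surface over a perfect field of characteristic $2$, with a
nowhere vanishing exact $2$-form $\omega$. Let $F$ be the absolute Frobenius.
Let $\calP\subset F_*\calO_Y$ be the sheaf of those $h$ for which $h\omega$ is
exact, and put $\calE=\calP/\calO_Y$. (Such bundles are related to the
Frobenius-affine structures studied in \cite{wak}.) By
Proposition~\ref{prop:local} for a point, we can locally write
$\omega=dx\wedge dy$, and then $\calP$ has basis $1,x,y$. Hence $\calE$ is a
bundle of rank two. The maps $h\mapsto dh$ and
$(h,h')\mapsto (dh\wedge dh'/\omega)^{1/2}$ give
\[
F^*\calE\cong\Omega^1_Y, \qquad \det\calE\cong\calO_Y.
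\]
The Cartier operator $\Car$ identifies $F_*\calO_Y/\calP$ with
$\Omega^2_Y\cong\calO_Y$. Therefore, in $\CH_0(Y)$,
\begin{equation} \label{eq:chern}
c_2(F_*\calO_Y)=c_2(\calE), \qquad c_2(\Omega^1_Y)=4c_2(\calE).
\end{equation}

\begin{prop} \label{prop:enriques}
Over some finite field $k$ of characteristic $2$, there is a smooth projective
surface $Y$ and an ample divisor with complement $U$ such that $\Omega^1_U$ is
free and $U$ carries a nowhere vanishing exact $2$-form, but $U$ has no \'etale
morphism to $\AAA^2$.
\end{prop}
\begin{proof}
Let $Y$ be a supersingular Enriques surface \cite{bm} defined over a finite
field $k$. Thus $\Omega^2_Y$ is trivial, $\chi(\calO_Y)=1$, and $H^1(Y,\calO_Y)$
is nonzero and killed by Frobenius. Let $\omega$ generate $\Omega^2_Y$. If
$\Car\omega\neq0$, then $h\mapsto\Car(h\omega)/\Car(\omega)$ splits
$\calO_Y\to F_*\calO_Y$, and Frobenius is injective on $H^1(Y,\calO_Y)$. So
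$\Car\omega=0$, that is, $\omega$ is exact. Noether's formula gives
$\deg c_2(\Omega^1_Y)=12$, and \eqref{eq:chern} then gives
$\deg c_2(F_*\calO_Y)=3$.

Call a closed point \emph{odd} if its degree over $k$ is odd. Given sections
$s_0,\dots,s_l$ of a line bundle, let $\alpha$ generate an extension of $k$ of
degree $2^m>l$. The norm of $\sum\alpha^is_i$ vanishes on the common zeros of
the $s_i$, and at no other odd point. Thus $Y$ has an ample divisor without odd
points; let $U_0$ be its complement. Likewise, every closed subset of $U_0$
without odd points lies in a principal divisor of $U_0$ without odd points.

Choose a section $e$ of $\calE$ on the affine surface $U_0$ with finitely many
zeros. Choose $g\in\calO(U_0)$, nonzero at these points, such that $\calE$ is
trivial on $\{g\neq0\}$. There we can write $e=(a,b)$ and $F^*e=(a^2,b^2)$. Take
$c\in k$ with $z^2+z+c$ irreducible. For large $M$,
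\[
\sigma=(a^2+ag^M+cg^{2M},\ b^2)
\]
extends to a section of $F^*\calE=\Omega^1_Y$ on $U_0$ that agrees with $F^*e$
along $\{g=0\}$. It has no zero on $\{g=0\}$, and its first entry is nonzero at
every odd point of $\{g\neq0\}$. So $\sigma$ is nowhere zero on a principal open
subset $U\subseteq U_0$ containing all odd points. As $U$ is affine and
$\Omega^2_U$ is trivial, $\Omega^1_U$ is free.

If $U$ had an \'etale map to $\AAA^2$, then $F_*\calO_U$ would be free. The
class $c_2(F_*\calO_Y)$ would then be represented by a cycle on $Y\setminus U$.
But all such cycles have even degree, and this class has degree $3$.
\end{proof}

This obstruction disappears over an algebraically closed field. For a smooth
affine surface $U$ over such a field, $\CH_0(U)$ is torsion-free
\cite{krishna}, and a rank two bundle with trivial determinant and $c_2=0$ is
free \cite{ms}. If $p=2$ and (A) and (B) hold on all of $U$, then $\calE$ is
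free by \eqref{eq:chern}. A basis of $\calE$ lifts to \'etale coordinates on
$U$, and Step 3 applies. So in this case the criterion of
Theorem~\ref{thm:main} remains valid for $S=U$.

We leave the following question open. If $k$ is algebraically closed, or if $p$
is odd, does Theorem~\ref{thm:main} hold without \eqref{eq:range}? In
particular, is a smooth affine variety over such a field finite \'etale over
affine space whenever it has trivial cotangent bundle and a nowhere vanishing
exact form of top degree?

\end{document}
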